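\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mE}{\mathbf E}
\newcommand{\mP}{\mathbf P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A Poisson law for sums of a square and a prime square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Granville, Sabuncu and Sedunova conjectured that, for $r\geq2$, the number of $n\leq x$ with exactly $r$ representations as $a^2+p^2$ is asymptotic to $x(\log x)^{-1-\delta}(\log\log x)^{-1/2}$ times a periodic function of $\frac{\log\log x}{\log 2}$, where $\delta$ is the multiplication table constant. We prove such a formula, for all $r\geq 2$, for the representations in almost every class $a\equiv\nu p\pmod m$ with $\nu^2\equiv-1\pmod m$. The range of $m$ may grow arbitrarily slowly. With no averaging, we prove such a formula for the $n$ that have a prime factor $>\sqrt n$. The periodic functions are explicit and non-constant: they are the conjectured ones, smoothed by a random Euler product.
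\end{abstract}

\maketitle

\section{Introduction}
Sharpening work of Erd\H os, Ford \cite{Fo} proved that the number of different products $ab$ with $a,b\leq N$ has order $N^2(\log N)^{-\delta}(\log\log N)^{-3/2}$, where $\delta=1-\frac{1+\log\log2}{\log2}=0.086\dots$. Green and Sawhney \cite{GS2} recently obtained an asymptotic formula, with a periodic factor, in the corresponding problem for permutations, and announced one for the multiplication table itself.

Granville, Sabuncu and Sedunova \cite{GSS} found $\delta$ in a question about primes. Let $r_1(n)$ count the solutions of $n=a^2+p^2$ with $a\geq 1$ and $p$ prime, and let $N_r(x)=\#\{n\leq x:r_1(n)=r\}$ for $r\geq1$. Write
\[
L=\log\log x,\qquad \theta=\frac1{\log 2},\qquad \tau=\frac{\log\theta}{\log2},\qquad V(x)=\frac{x}{(\log x)^{1+\delta}\sqrt L}.
\]
They proved that $N_2(x)=V(x)L^{O(1)}$, and that $\frac\pi2\frac x{\log x}-V(x)L^{O(1)}$ integers up to $x$ have a representation. Their main conjecture is that $N_r(x)\sim\psi_r(\theta L)V(x)$ for $r\geq 2$, where
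\[
\psi_r(t)=\frac\kappa{r!}\sum_{j\in\Z}(2^{j-t})^{r-1-\tau}\exp(-2^{j-t})
\]
and $\kappa$ is the constant in \eqref{eq:critical} below. It comes from supposing that $r_1(n)$ is Poisson distributed when $n$ has $\theta L+O(1)$ prime factors.

A Poisson law requires an asymptotic count of the solutions to
\begin{equation}\label{eq:system}
a_1^2+p_1^2=\dots=a_\ell^2+p_\ell^2
\end{equation}
for every $\ell$, with the number of prime factors of the common value prescribed. Without that last condition, Daniel \cite{Da} obtained the asymptotic for $\ell=2$. For larger $\ell$ the literature gives sieve upper bounds \cite{GSS,Sa} and, for sums of two prime squares, the order of magnitude of the moments \cite{Go}. The difficulty is that \eqref{eq:system} asks for $\ell$ primes of size $\sqrt x$ in a set of only $x^{1+o(1)}$ integer points.

We will prove a Poisson law after an arbitrarily short average. For odd $m$ and $\nu^2\equiv-1\pmod m$, let $r(n;m,\nu)$ be the number of primes $p$ for which
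\[
n=a^2+p^2\quad\text{for some nonzero integer } a\equiv\nu p\pmod m .
\]
Thus $r(n;1,0)=r_1(n)$. Each pair $(m,\nu)$ gives a copy of the original problem: we are counting the ways of writing $n/m$ as a sum of two squares in which a certain primitive linear form in the two variables is prime. Let $N_r(x;m,\nu)$ count the $n\leq x$ with $r(n;m,\nu)=r\geq1$, and let $N_0(x;m,\nu)$ count those with $r(n;m,\nu)\geq1$.

The mean of the Poisson law depends on $n$ modulo small primes, which the heuristic in \cite{GSS} does not take into account. Let $\chi$ be the non-principal character mod $4$. For primes $q$ put $\rho_2=\frac13$, $\rho_q=\frac{2\theta}{q-1+2\theta}$ if $\chi(q)=1$, and $\rho_q=0$ if $\chi(q)=-1$. Let $\sigma_q$ be independent random variables, equal to $\frac q{q-1}$ except that
\[
\sigma_q=\frac q{q-1}\times\begin{cases}
\frac12&\text{with probability }\frac23,\text{ if }q=2,\\
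\frac12&\text{with probability }\rho_q,\text{ if }q\mid m,\\
1-\frac2{q-\chi(q)}&\text{with probability }\frac12(1-\rho_q),\text{ if }q\nmid 2m.
\end{cases}
\]
Define $S_m=\prod_q\sigma_q$ and
\[
\Psi_{r,m}(t)=\E\Big[S_m^{1+\tau}\,\psi_r\Big(t-\frac{\log S_m}{\log2}\Big)\Big],\qquad \Psi^*_m(t)=\sum_{r\geq2}(r-1)\Psi_{r,m}(t).
\]
These functions are continuous, positive, $1$-periodic and non-constant (see Section \ref{sec:psi}). We write $\sum_{m,\nu}$ for a sum over odd $m$ with $1<m\leq H$ and all roots $\nu$ of $-1$ modulo $m$.

\begin{thm}\label{thm:main}
Let $H=H(x)\leq\log x$ tend to infinity, however slowly. Then
\[
\sum_{m,\nu}\ \sum_{r\geq2}r\,\Big|N_r(x;m,\nu)-\frac{2^{1+\tau}}m\Psi_{r,m}(\theta L)V(x)\Big|=o(V(x)\log H).
\]
\end{thm}

For each fixed $r$ the main terms add up to $\asymp V(x)\log H$. So the asymptotic formula holds for almost all $(m,\nu)$, in the sense of logarithmic density. The factor $2^{1+\tau}$ appears because $a$ and $-a$ lie in different classes when $m>1$.

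\begin{corollary}\label{cor:secondary}
For $H$ as in Theorem \ref{thm:main},
\[
\sum_{m,\nu}\Big|N_0(x;m,\nu)-\frac1m\Big(\frac{\pi x}{\log x}-2^{1+\tau}\Psi_m^*(\theta L)V(x)\Big)\Big|=o(V(x)\log H).
\]
\end{corollary}

No averaging is needed if $P(n)$, the largest prime factor of $n$, exceeds $\sqrt n$.

\begin{thm}\label{thm:large}
Let $\mathfrak c=\theta\int_0^{1/2}\frac{s^{\theta-1}}{1-s}\,ds=0.540\dots$. For each fixed $r\geq2$,
\[
\#\{n\leq x:\ r_1(n)=r,\ P(n)>\sqrt n\}\sim\mathfrak c\,\Psi_{r,1}(\theta L)V(x).
\]
\end{thm}

We therefore expect that $N_r(x)\sim\Psi_{r,1}(\theta L)V(x)$. We do not prove this: the case $m=1$ with $P(n)\leq\sqrt n$ remains open.

Both theorems follow from an evaluation of all the factorial moments. Let $\cN$ be the set of sums of two coprime squares, and $\omega^*(n)$ the number of distinct odd prime factors of $n$. Let $\pi_\cN(x;k)$ count the $n\leq x$ in $\cN$ with $\omega^*(n)=k$. Put $K=\lfloor\theta L\rfloor$ and $\beta_k=2^{k+1}/\log x$.

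\begin{thm}\label{thm:moments}
Fix $\ell\geq1$ and $j\in\Z$, let $k=K+j$, and let $H$ be as in Theorem \ref{thm:main}. Then
\begin{gather}
\sum_{m,\nu}\bigg|\sum_{\substack{n\leq x/m\\ \omega^*(n)=k}}\binom{r(mn;m,\nu)}\ell-\pi_\cN(x/m;k)\frac{(2\beta_k)^\ell\,\E S_m^\ell}{\ell!}\bigg|=o(V(x)\log H),\label{eq:mom1}\\
\sum_{\substack{n\leq x,\ P(n)>\sqrt n\\ \omega^*(n)=k}}\binom{r_1(n)}\ell\sim\mathfrak c\,\pi_\cN(x;k)\frac{\beta_k^\ell\,\E S_1^\ell}{\ell!}.\label{eq:mom2}
\end{gather}
\end{thm}

A solution of \eqref{eq:system} splits $n$ into $2^{\ell-1}$ factors, according to which Gaussian primes are conjugated in which representation. If one factor exceeds $\sqrt n$, we can adapt the use of Gowers norms in Green and Sawhney's work on primes $p^2+nq^2$ \cite{GS1}. This gives \eqref{eq:mom2} and the case $\ell=2$. For $\ell\geq3$ there is often no such factor.

The main new step deduces every $\ell$ from $\ell=2$. When $j$ is large there are many representations, their number is concentrated by the case $\ell=2$, and so all the moments are nearly correct. Now restrict to the solutions in which all $\ell$ representations are divisible by one small Gaussian prime. This moves a prime from $n$ into $m$ and lowers $j$ by one. A sieve upper bound suffices to show that, for most primes, it hardly changes the normalized moment. So we can descend to any $j$. The inequality behind this step is a version of Elliott's dual of the Tur\'an--Kubilius inequality \cite[Chapter 4]{El}. As in Tao's work on the Chowla conjecture \cite{Ta}, logarithmic weights allow us to multiply by a small prime.

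\subsection{Notation and Gaussian integers}
Write $Nz=|z|^2$. A Gaussian integer is \emph{primitive} if its coordinates are coprime, and \emph{primary} if it is $\equiv1\pmod{2+2i}$. For $n\in\cN$, the set $Z(n)$ of primitive $z$ of norm $n$ has $2^{\omega^*(n)+2}$ elements. The lattice $\{u+ia:a\equiv\nu u\pmod m\}$ is an ideal of $\Z[i]$. Taking its primary generator $\mu$ gives a bijection between the pairs $(m,\nu)$ and the primitive primary $\mu$, with $N\mu=m$.

Throughout, $m\leq(\log x)^2$ and all estimates are uniform in $\mu$. We write $\Xi$ for a power of $m/\varphi(m)$ whose exponent depends only on $\ell$ and may change from line to line. Implied constants may depend on $\ell$. The auxiliary parameters $j,y,\eta,Q$ are fixed as $x\to\infty$, and the terms $o(\cdot)$ may depend on them. A sum is \emph{negligible} if it is $\ll_A x(\log x)^{-A}$ for all $A$, and an average is negligible if it is $\ll_A(\log x)^{-A}$.

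Let $X=\sqrt x$. Put $\Lambda^*(u)=\log|u|$ if $|u|$ is a prime in $(X^{1-1/L},X]$, and $\Lambda^*(u)=0$ otherwise. Let
\[
\Lambda_y(u)=\prod_{q\leq y}(1-1/q)^{-1}1_{q\nmid u},
\]
so that $\Lambda_1=1$. For $n\in\cN$, $n\leq x/m$, let $r^*(n)$ be the number of primes $p>X^{1-1/L}$ of the form $\Re(\mu z)$ with $z\in Z(n)$; put $r^*(n)=0$ for $n\notin\cN$. Only $O(x^{1-1/(2L)})$ pairs with $a^2+p^2\leq x$ have $p\leq X^{1-1/L}$ or $p\mid a$. By Cauchy's inequality and the moments of the divisor function $d(\cdot)$, the $n$ with $r^*(n)\neq r(mn;m,\nu)$ contribute negligibly to any fixed moment. We may therefore work with $r^*$.

Given $\mu$ and $k$, choose $n$ uniformly from the integers counted by $\pi_\cN(x/m;k)$, and then $z_1,\dots,z_\ell$ independently and uniformly from $Z(n)$. Put $u_i=\Re(\mu z_i)$, let $\cD$ be the event that $|u_1|,\dots,|u_\ell|$ are distinct, and define
\[
I(f_1,\dots,f_\ell)=\E\Big[1_\cD\prod_{i\leq\ell}f_i(u_i)\Big],\qquad I_\ell(\mu,k)=I(\Lambda^*,\dots,\Lambda^*).
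\]
A prime counted by $r^*(n)$ equals $|\Re(\mu z)|$ for four $z$ if $\mu=1$. It does so for two $z$ if $\mu\neq1$, since then $\mu$ cannot divide both $p+ia$ and $p-ia$. Hence
\begin{equation}\label{eq:factorial}
\E\binom{r^*(n)}\ell=\Big(1+O\Big(\frac1L\Big)\Big)\frac{\lambda_k^\ell}{\ell!}I_\ell(\mu,k),\qquad
\lambda_k=\begin{cases}\beta_k&\text{if }\mu=1,\\2\beta_k&\text{if }\mu\neq1.\end{cases}
\end{equation}

We have $\sigma_q=1+O(1/q)$, and $\E\sigma_q=1+O(1/q^2)$ for $q\nmid m$. So the product $S_m$ converges to a positive limit, almost surely and in every $L^\ell$. Using $\sigma_q\leq\frac q{q-1}$ when $q\leq\ell$ or $q\mid 2m$, and $\E\sigma_q^\ell=1+O(\ell^2/q^2)$ otherwise, we find an absolute constant $C$ such that
\begin{equation}\label{eq:Smom}
\E S_m^\ell\leq\Big(\frac{Cm\log2\ell}{\varphi(m)}\Big)^\ell;\qquad\text{also}\qquad \E S_{mp}^\ell=(1+O(1/p))\,\E S_m^\ell .
\end{equation}

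We use the fundamental lemma of the sieve \cite[Chapter 6]{FI}, and the Siegel--Walfisz theorem for $\Z[i]$ \cite{Mi}. The latter says that for $g\leq(\log Y)^B$ each invertible class mod $g$ contains $4\operatorname{li}(Y)/\#(\Z[i]/g)^\times+O_{A,B}(Y(\log Y)^{-A})$ Gaussian primes of norm $\leq Y$.

\section{Sums of two squares with $k$ prime factors}
From \cite[Section 3]{GSS} we have, uniformly for $1\leq k\ll L$,
\begin{equation}\label{eq:SS}
\pi_\cN(x;k)\sim c\Big(\frac{k-1}L\Big)\frac x{\log x}\frac{(L/2)^{k-1}}{(k-1)!},
\end{equation}
where
\[
c(z)=\frac{3}{2^{z+2}\Gamma(z+1)}\prod_{q>2}\Big(1+\frac{(1+\chi(q))z}{q-1}\Big)\Big(1-\frac1q\Big)^z .
\]
For all $k\geq1$ we also have
\begin{equation}\label{eq:HR}
\pi_\cN(x;k)\ll\frac x{\log x}\frac{(L/2+O(1))^{k-1}}{(k-1)!}.
\end{equation}
Since $2^{1+\tau}=2\theta$, Stirling's formula gives, for $k=K+O(1)$,
\begin{equation}\label{eq:critical}
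\pi_\cN(x/m;k)\sim\frac\kappa m\,\beta_k^{-1-\tau}V(x),\qquad\kappa=c(\theta)\sqrt{(2\theta)^3/\pi}.
\end{equation}

\begin{lemma}\label{lem:local}
Fix $y$ and let $k=K+O(1)$. The events $q\mid n$, for $q\leq y$, are asymptotically independent with probabilities $\rho_q$. Given which of them occur, the symbols $(\frac nq)$ for the odd $q\leq y$ not dividing $n$ are asymptotically independent and uniform on $\pm1$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:SS} comes from the Selberg--Delange method \cite[II.5--II.6]{Te} applied to
\[
\sum_{n\in\cN}\frac{z^{\omega^*(n)}}{n^s}=\Big(1+\frac1{2^s}\Big)\prod_{\chi(q)=1}\Big(1+\frac z{q^s-1}\Big),
\]
and its main term involves the Euler factors at $s=1$, $z=2\theta+o(1)$. Prescribing whether $q\mid n$ keeps one of the two terms in the factor at $q$, which multiplies the main term by $\rho_q+o(1)$ or $1-\rho_q+o(1)$. Now twist also by a nonempty product $\chi'$ of the symbols. The series becomes $(L(s,\chi')L(s,\chi\chi'))^{z/2}$ times a product converging absolutely for $\Re s>\frac12$. Neither character is principal, so the twisted count is negligible.
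\end{proof}

\section{Upper bounds on the factorial moments}
In this section $1\leq k\leq4L$. As in \cite{GSS,Sa} we sieve over the largest prime factor of $n$. As in \cite{Go}, we keep the smoothness of the cofactor in order not to lose a power of $L$.

\subsection{Removing the largest prime factor}
Write $n=hP$ with $P=P(n)$. The $n$ with $P\leq x^{1/L^2}$ or $P\mid h$ are negligible in number, while $\pi_\cN(x/m;k)\geq x(\log x)^{-O(1)}$. We discard them.

We can generate the $z_i$ as follows. Choose $\alpha\in Z(P)$, elements $b_i\in Z(h)$ and $\ell$ signs, all uniformly. Let $z_i=\alpha b_i$ or $\bar\alpha b_i$ according to the $i$th sign. Then
\[
u_i=\Re(\alpha c_i),\qquad\text{where $c_i=\mu b_i$ or $\overline{\mu b_i}$ respectively}.
\]
We call $h$, together with the $b_i$ and the signs, the \emph{frame}. Since $P\nmid mh$, the event $\cD$ holds exactly when $c_i\neq\pm c_{i'}$ for all $i\neq i'$. Put
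\[
Y=\frac x{mh},\qquad\Delta=2mh\prod_{i<i'}\Im(c_i\bar c_{i'}).
\]

We compare the frame with an independent model, for which we write $\mP$ and $\mE$. Let $T=\frac12L+O(1)$ be the sum of the reciprocals of all powers of the primes $p\leq x$ with $\chi(p)=1$. Choose such prime powers $q_1,\dots,q_{k-1}$ independently, each value $q$ having probability $1/(Tq)$. Let $h=q_1\cdots q_{k-1}$ with probability $\frac23$, and twice this otherwise. Each $b_i$ is the product of a random unit, of $1+i$ if $h$ is even, and of one of the two primary elements of each $Z(q_t)$. All these choices, and the signs, are uniform and independent.

A frame is \emph{admissible} if the $q_t$ are pairwise coprime, $\Delta\neq0$ and $Y\geq\max(P(h),x^{1/L^2})$. Define
\[
G=\Big(\frac{\log x}{\log Y}\Big)^{\ell+1}\exp\Big(2\ell\sum_{q\mid\Delta}\frac1q\Big)
\]
for admissible frames, and $G=0$ otherwise. For admissible frames $|\Delta|\leq x^{O(1)}$, and so
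\begin{equation}\label{eq:bigq}
\sum_{q\mid\Delta,\ q>\log x}\frac1q\ll\frac1L .
\end{equation}

\begin{lemma}\label{lem:model}
\textup{(a)} For $v\geq1$, $\mP(\text{admissible},\ Y\leq x^{1/v})\ll e^{-v}$.

\textup{(b)} For primes $q$ we have $\mP(q\mid h)\ll1/q$. If $k\geq L$, $q\leq\log x$ and $q\nmid2m$, then $\mP(q\mid\Delta)\ll q^{-1/5}$.

\textup{(c)} We have $\mE G^4\ll L^{O(1)}$, and $\mE G^4\ll\Xi$ if $k\geq L$.

\textup{(d)} Let $k=K+O(1)$ and $0<\eta<\frac1{10}$. Let $g$ be the product of all the $q_t$, or of a uniformly random subset of them. The probability that $g\leq x^\eta$ or $x^{1/2-2\eta}\leq g\leq x^{1/2+2\eta}$ is $\ll\eta^{1/4}+o(1)$.
\end{lemma}

\begin{proof}
(a) We may suppose that $v\leq L^2$. With $z=x^{1/v}$, the event implies that $P(h)\leq z$ and $h\geq x/(mz)$. By Rankin's trick its probability is at most
\[
(mz/x)^{1/\log z}\,\mE\big[h^{1/\log z}1_{P(h)\leq z}\big]\ll e^{-v}(1+O(1/T))^{k}\ll e^{-v}.
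\]

(b) The first claim is a union bound over $t$. For the second, fix $i\neq i'$. Call $t$ \emph{useful} if $q_t$ is a prime $>\exp(\sqrt{\log x})$ which contributes conjugate factors $\varpi,\bar\varpi$ to $c_i,c_{i'}$. Each $t$ is useful with probability $\frac14+o(1)$, so none is useful with probability $\ll(\log x)^{-1/5}$.

Otherwise, condition on the first useful $t$ and on everything except $\varpi$. Then $c_i\bar c_{i'}=\varpi^2g$ with $g$ fixed. If $q\nmid2mh$ then $q\mid\Im(\varpi^2g)$ exactly when $(\varpi/\bar\varpi)^2\equiv\bar g/g\pmod q$. The map $\varpi\mapsto\varpi/\bar\varpi$ takes $(\Z[i]/q)^\times$ onto the group of elements of norm one, which is cyclic of order $q-\chi(q)$. By the Siegel--Walfisz theorem the congruence therefore has probability $\ll1/q$.

(c) By (a), every fixed moment of $\log x/\log Y$ over admissible frames is bounded. Together with \eqref{eq:bigq} this gives the first bound. For the second, it is enough to bound $\mE\exp(C\sum'_{q\mid\Delta}1/q)$ for fixed $C$, where the dash restricts to $q\leq\log x$ with $q\nmid2m$. Choose weights $w_q$ proportional to $q^{-1}(\log\log10q)^{-2}$, with sum $1$ over all primes. By convexity and (b),
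\[
\mE\exp\Big(C\sideset{}{'}\sum_{q\mid\Delta}\frac1q\Big)\leq1+\sideset{}{'}\sum_qw_q\,e^{C/(qw_q)}\,\mP(q\mid\Delta)\ll1+\sum_qq^{-11/10}\ll1 .
\]

(d) The probability that no selected $q_t$ exceeds $x^{\sqrt\eta}$ is at most $\eta^{\theta/4}+o(1)$. If one does, the event forces it into an interval $[B,Bx^{4\eta}]$ determined by the other choices. Summed over $t$, this has probability $\ll k(\sqrt\eta+o(1))/T$.
\end{proof}

\subsection{The sieve}
Given a frame and levels $y_1,\dots,y_\ell$, define
\[
\gamma_q=\frac1{\#(\Z[i]/q)^\times}\sum_{\alpha\in(\Z[i]/q)^\times}\ \prod_{i:\,y_i\geq q}\frac{1_{q\nmid\Re(\alpha c_i)}}{1-1/q},\qquad\mathfrak S=\prod_q\gamma_q .
\]
Always $\gamma_q\leq e^{2\ell/q}$. Also $\gamma_q=1+O(1/q)$ unless $q$ divides some $c_i$, which forces $q\mid(m,h)$. If $q\nmid\Delta$ then the lines $\Re(\alpha c_i)\equiv0$ are distinct mod $q$, and each contains $q-1$ of the $(q-1)(q-\chi(q))$ units. In that case $\gamma_q=1+O(1/q^2)$. In particular $\mathfrak S\ll G$ for admissible frames.

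\begin{prop}\label{prop:upper}
Let each $f_i$ be $\Lambda^*$, or $\Lambda_{y_i}$ with $1\leq y_i\leq(\log x)^{O(1)}$. For any function $F\geq0$ of the frame,
\[
\E\Big[1_\cD F\prod_if_i(u_i)\Big]\ll\mE[FG].
\]
In particular, if $k\geq L$ then the left side is $\ll\Xi\,(\mE F^2)^{1/2}$, and $I_\ell(\mu,k)\ll\Xi$. For $k<L$ we have $I_\ell(\mu,k)\ll L^{O(1)}$.
\end{prop}

\begin{proof}
The model gives an integer $h\in\cN$, $h\leq x$, with $\omega^*(h)=k-1$ probability $\frac23(k-1)!/(T^{k-1}h)$. By \eqref{eq:SS} we have $\pi_\cN(x/m;k)\asymp\frac x{m\log x}\frac{T^{k-1}}{(k-1)!}$. So the left side is
\[
\ll\mE\Big[1_{\rm admissible}\,F\,\frac{\log x}Y\sum_{\substack{N\alpha\leq Y\\N\alpha\text{ prime}}}\prod_if_i(\Re\alpha c_i)\Big].
\]
When $f_i=\Lambda^*$ we take $y_i=Y^{1/10}$ and use $\Lambda^*\ll\frac{\log x}{\log Y}\Lambda_{y_i}$.

Now sieve the lattice points $\alpha$ in the disc. For each $q\leq Y^{1/10}$, remove the non-units mod $q$, and the classes with $q\mid\Re(\alpha c_i)$ for some $i$ with $y_i\geq q$. Either some $q$ removes every class, or the sieve has dimension at most $\ell+2$. The remainder for a modulus $g\leq Y^{1/10}$ is $O(g\sqrt Y)$. The fundamental lemma gives
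\[
\sum_{\substack{N\alpha\leq Y\\N\alpha\text{ prime}}}\prod_i\Lambda_{y_i}(\Re\alpha c_i)\ll\frac{\mathfrak SY}{\log Y}+Y^{4/5},
\]
which proves the first claim. The others follow from Lemma \ref{lem:model}(c).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:large}, assuming Theorem \ref{thm:moments}]
We first show that, for $J\geq1$,
\begin{equation}\label{eq:tails}
\sum_{\substack{n\leq x/m,\ r^*(n)\geq2\\|\omega^*(n)-K|>J}}r^*(n)\ll\big(\Xi\,(3/4)^J+o(1)\big)\frac{V(x)}m .
\end{equation}
For $k>4L$ use $r^*(n)\leq2^{k+2}$ and \eqref{eq:HR}. For $K<k\leq4L$ use \eqref{eq:factorial} and Proposition \ref{prop:upper} with $\ell=1$, and for $k<K$ use them with $\ell=2$. In these two ranges respectively, \eqref{eq:SS} shows that $\pi_\cN(x/m;k)\beta_k$ and $\pi_\cN(x/m;k)\beta_k^2$ are $\ll(3/4)^{|k-K|}V(x)/m$, because $1/\theta<\frac34$ and $\theta/2<\frac34$. The factor $L^{O(1)}$ for $k<L$ is harmless, and \eqref{eq:tails} follows.

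Now fix $k=K+j$. Let $\Pi$ be a random variable which, given $S_m$, is Poisson with mean $\lambda_kS_m$. Thus $\E\binom\Pi\ell=\lambda_k^\ell\,\E S_m^\ell/\ell!$. For any nonnegative integer-valued $W$, the Bonferroni inequalities give
\[
\Big|\mathbb P(W=r)-\sum_{r\leq\ell<\ell_0}(-1)^{\ell-r}\binom\ell r\E\binom W\ell\Big|\leq\binom{\ell_0}r\E\binom W{\ell_0}.
\]
For $W=\Pi$, \eqref{eq:Smom} shows that the right side tends to $0$ as $\ell_0\to\infty$, uniformly for $m/\varphi(m)\leq B$. By comparison with an Euler product,
\begin{equation}\label{eq:means}
\sum_{N\mu\leq H}\frac\Xi m\ll\log H,\qquad\sum_{N\mu\leq H,\ q\mid m}\frac1m\ll\frac{\log H}q .
\end{equation}
So the $\mu$ with $m/\varphi(m)>B$ have $\sum1/m\ll(\log H)/B$. It now follows from \eqref{eq:mom1} that, for each fixed $r$,
\[
\sum_{m,\nu}\frac1m\big|\mathbb P(r^*(n)=r)-\mathbb P(\Pi=r)\big|=o(\log H).
\]
Both variables have second moment $\ll_j\Xi$, so this remains true after multiplying by $r$ and summing over all $r\geq 2$.

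Finally, multiply the probabilities by \eqref{eq:critical} and sum over $|j|\leq J$. By the definition of $\psi_r$,
\[
\kappa\sum_{k\in\Z}\beta_k^{-1-\tau}\,\mathbb P(\Pi=r)=\begin{cases}\Psi_{r,1}(\theta L)&\text{if }m=1,\\2^{1+\tau}\Psi_{r,m}(\theta L)&\text{if }m>1.\end{cases}
\]
Since $\sum_{r\geq2}r\,\mathbb P(\Pi=r)\ll\Xi\min(\beta_k,\beta_k^2)$, the terms with $|k-K|>J$, weighted by $r$ and summed over $r\geq2$, contribute $\ll\Xi(3/4)^J$. Letting $J\to\infty$ and using \eqref{eq:tails} gives Theorem \ref{thm:main}.

For Theorem \ref{thm:large}, take $\mu=1$ and condition on $P(n)>\sqrt n$. This event has probability $\mathfrak c+o(1)$ by Lemma \ref{lem:circle} below. The same argument then applies, with \eqref{eq:mom2} in place of \eqref{eq:mom1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:secondary}]
For $m>1$ the prime number theorem gives
\[
\sum_{n\leq x}r(n;m,\nu)=\sum_{p\leq X}\frac{2\sqrt{x-p^2}}m+O(X)=\frac{\pi x}{m\log x}+O\Big(\frac x{m(\log x)^2}\Big).
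\]
Subtract $\sum_{r\geq2}(r-1)N_r(x;m,\nu)$ and apply Theorem \ref{thm:main}.
\end{proof}

The next three sections prove Theorem \ref{thm:moments}.

\section{A bilinear sum}
For real $f$ supported on $[-X,X]$ and finite multisets $A_1,\dots,A_e$ of integers, define
\begin{align*}
\|f\|_{U^s}^{2^s}&=X^{-s-1}\sum_{u\in\Z}\sum_{h\in\Z^s}\ \prod_{\omega\in\{0,1\}^s}f(u+\omega\cdot h),\\
\square(f;A_1,\dots,A_e)&=\sum_{u\in\Z}\ \mathop{\E}_{h_i^0,h_i^1\in A_i}\ \prod_{\omega\in\{0,1\}^e}f(u+h_1^{\omega_1}+\dots+h_e^{\omega_e}).
\end{align*}
Each term of the last sum over $u$ is nonnegative.

\begin{lemma}\label{lem:gowers}
For any $s\geq2$ and $B$ there is a $C$ such that, with $w=(\log x)^C$,
\[
\|(\Lambda^*-\Lambda_w)1_{[-X,X]}\|_{U^s}\ll(\log x)^{-B}.
\]
\end{lemma}

\begin{proof}
Let $z=\exp((\log X)^{1/10})$. Leng \cite{Le}, using the inverse theorem of \cite{LSS}, proved that the von Mangoldt function satisfies $\|(\Lambda-\Lambda_z)1_{[1,X]}\|_{U^s}\ll_A(\log X)^{-A}$ for all $A$. (This is the form of his theorem used in \cite{GS1}.) Replacing $\Lambda$ by $\Lambda^*$ has a negligible effect, and negative $u$ are handled by symmetry.

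We compare $\Lambda_z$ with $\Lambda_w$ as in \cite{TT}. Expand $\|(\Lambda_z-\Lambda_w)1_{[1,X]}\|_{U^s}^{2^s}$ into $2^{2^s}$ signed terms. By the fundamental lemma each is, up to a negligible error, the same volume times a product of local densities. The forms $u+\omega\cdot h$ are pairwise independent modulo every prime, so each density is $1+O_s(1/q^2)$. The densities at $q\leq w$ are the same in all terms, and the signs sum to zero. So the total is $O_s(1/w)$.
\end{proof}

The next lemma is the concatenation theorem of Kravitz, Kuca and Leng \cite[Section 6]{KKL}; see also \cite[Section 5 and Appendix B]{GS1}.

\begin{lemma}\label{lem:concat}
Let $e\geq1$ and let $b$ be a power of $2$. There are $t,C$ and a finite nonempty list of pairs $(i,\mathcal T)$, with $1\leq i\leq e$ and $\mathcal T$ a $b$-element subset of $\{1,\dots,t\}$, with the following property. Let $|f|\leq1$ be supported on $[-X,X]$, and let $0<\epsilon<1$. For each $\iota$ in a finite set $\mathcal I$, let $A_1(\iota),\dots,A_e(\iota)$ be finite multisets symmetric about $0$. If
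$\E_{\iota\in\mathcal I}\,\square(f;A_1(\iota),\dots,A_e(\iota))\geq\epsilon X$, then
\[
\mathop{\E}_{\iota_1,\dots,\iota_t\in\mathcal I}\square\Big(f;\Big(\sum_{v\in\mathcal T}A_i(\iota_v)\Big)_{(i,\mathcal T)}\Big)\gg_{e,b}\epsilon^CX .
\]
\end{lemma}

The following estimate is modelled on the Type II estimate of \cite{GS1}.

\begin{prop}\label{prop:bilinear}
Given $\ell,A$ and $\eta>0$, there are $s$ and $B$ for which the following holds. Let $f_1,\dots,f_\ell$ be real, bounded by $\log x$ and supported on $[-X,X]$, with $\|f_1\|_{U^s}\ll(\log x)^{-B}$. Let $x^\eta\leq W\leq Ux^{-\eta}$ and $UW\leq X$. Let $\mathcal C$ be a set of $\ell$-tuples of Gaussian integers such that
\[
W/2<|c_1|=\dots=|c_\ell|\leq W,\qquad c_i\neq\pm c_{i'}\ \ (i\neq i'),\qquad(\Re c_1,\Im c_1)\leq(\log x)^2,
\]
with at most $(\log x)^A$ tuples of each norm. Then
\[
\sum_{|\alpha|\leq U}\Big|\sum_{c\in\mathcal C}\prod_{i\leq\ell}f_i(\Re\alpha c_i)\Big|\ll_{A,\eta}\frac x{(\log x)^A}.
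\]
\end{prop}

\begin{proof}
Let $\cL$ denote a power of $\log x$ whose exponent depends only on $\ell,A,\eta$ and may vary. Normalize so that $|f_i|\leq1$, and suppose that the sum is $\geq x/\cL$. Then $UW\geq X/\cL$. We will show that $\|f_1\|_{U^s}\geq1/\cL$ for some $s=s(\ell,\eta)$, which is a contradiction if $B$ is large.

By Cauchy's inequality there is a set $\mathcal I$ of at least $W^4/\cL$ pairs $(c,c')\in\mathcal C^2$ for which
\begin{equation}\label{eq:doubled}
\sum_{|\alpha|\leq U}\prod_{i\leq\ell}f_i(\Re\alpha c_i)f_i(\Re\alpha c_i')\geq U^2/\cL .
\end{equation}
Put $e=2\ell-1$. Let $g_1,\dots,g_e$ be the entries of $c$ and $c'$ other than $c_1$, and let $D_i=\Im(c_1\bar g_i)$.

\emph{The $D_i$ are well spread.} The number of pairs of Gaussian integers of modulus $\leq W$ with determinant $D$ is $\ll W^2d(|D|)$ if $D\neq0$, and $\ll W^2\log W$ if $D=0$. (Fix the first of them. The gcd of its coordinates divides $D$, and the second lies on a line.) So we may delete from $\mathcal I$ the pairs with some $D_i=0$. If $g_i$ is an entry of $c$, then $N=Nc_1$ and $R=\Re(c_1\bar g_i)$ satisfy $(N-R)(N+R)=D_i^2$. This leaves at most $d(D_i^2)$ values of $N$. In all cases, for a uniformly random element of $\mathcal I$,
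\begin{equation}\label{eq:spread}
\mathbb P(D_i=D)\leq\cL\,d(D^2)/W^2,\qquad0<|D_i|\leq W^2 .
\end{equation}

\emph{A box norm of $f_1$ is large.} Let $M=\lfloor U/(\cL W)\rfloor\geq x^{\eta/2}$, with a sufficiently large $\cL$. Then \eqref{eq:doubled} persists when $\alpha$ is replaced in the summand by $\alpha-\sqrt{-1}\sum_{i\leq e}h_i\bar g_i$ and we average over $|h_i|\leq M$. The factor belonging to $g_i$ does not depend on $h_i$, and the factor belonging to $c_1$ becomes $f_1(\Re\alpha c_1+\sum_i D_ih_i)$. Applying Cauchy's inequality once for each $h_i$ removes all the other factors. Each integer equals $\Re\alpha c_1$ for at most $\cL U/W$ values of $\alpha$. By positivity we obtain, for every pair in $\mathcal I$,
\[
\square(f_1;A_1,\dots,A_e)\geq X/\cL,\qquad A_i=\{D_ih:|h|\leq M\}.
\]

\emph{Concatenation.} Apply Lemma \ref{lem:concat} with $b\geq1/\eta$. Consider one of the resulting sums of $b$ multisets. The probability that two independent elements of it coincide is, on average over $\iota_1,\dots,\iota_t$,
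\[
\mathbb P\big(D^{(1)}h_1+\dots+D^{(b)}h_b=0\big).
\]
Here all the variables are independent, the $D^{(v)}$ satisfy \eqref{eq:spread}, and the $h_v\in[-2M,2M]$ take each value with probability $\leq1/M$. If the sum vanishes then either all the $h_v$ vanish, or at least two do not. In the second case we condition on the remaining terms and use Cauchy's inequality. So the probability is at most
\[
M^{-b}+b^2\sum_{n\neq0}\mathbb P(D^{(1)}h_1=n)^2\leq M^{-b}+\frac{\cL}{(W^2M)^2}\sum_{n\leq2W^2M}d(n)^6\leq\frac\cL X .
\]
The box sums are always $O(X)$. By Markov's inequality we can therefore choose $\iota_1,\dots,\iota_t$ so that the concatenated box sum is $\geq X/\cL$, while each of its multisets, $e'$ say in all, has coincidence probability $\leq\cL/X$.

Let $\phi_i$ be the distribution of the difference of two independent elements of the $i$th multiset, so that $\sum_h\phi_i(h)^2\leq\cL/X$. Then
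\[
\frac X\cL\leq\sum_{h\in\Z^{e'}}\prod_i\phi_i(h_i)\sum_u\prod_{\omega\in\{0,1\}^{e'}}f_1(u+\omega\cdot h)\leq\Big(\frac\cL X\Big)^{e'/2}\Big(X^{e'+2}\|f_1\|_{U^{e'+1}}^{2^{e'+1}}\Big)^{1/2}
\]
by Cauchy's inequality in $h$. This is the required bound, with $s=e'+1$.
\end{proof}

\section{The main terms}
From now on $k=K+j$ with $j$ fixed. For fixed $y\geq2$, put
\[
R_y(n)=\frac1{\#Z(n)}\sum_{z\in Z(n)}\Lambda_y(\Re\mu z),\qquad\epsilon_y=y^{-1/5}+\sum_{q\mid m,\ q>y}\frac1q .
\]

\subsection{Congruence conditions on the circle}

\begin{lemma}\label{lem:circle}
For each $\ell\geq0$ we have $\E R_y(n)^\ell=\prod_{q\leq y}\E\sigma_q^\ell+o(\Xi)$. If $\mu=1$ then also
\[
\E\big[1_{P(n)>\sqrt n}\,R_y(n)^\ell\big]=\mathfrak c\prod_{q\leq y}\E\sigma_q^\ell+o(1).
\]
\end{lemma}

\begin{proof}
Let $W=\prod_{2<q\leq y}q$, and let $\mathbb T$ be the group of elements of norm one in $(\Z[i]/W)^\times$. Each $\xi\in\mathbb T$ is congruent to $\bar\varpi/\varpi$ for a positive proportion of the primary primes $\varpi$. In the model, with probability $1-o(1)$, every $\xi$ arises in this way from at least $\sqrt L$ of the primes $q_t>y$. By Proposition \ref{prop:upper}, the same holds for the primes exactly dividing $n$, with probability $1-o(\Xi)$.

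For such an $n$ write $z=z_0z'$, where $z'$ is the primary part of $z$ lying over the primes $>y$. The variable $z'$ is a fixed element times independent factors, each equal to $1$ or to a power of some $\bar\varpi/\varpi$. So the mean of a nontrivial character $\psi$ of $\mathbb T$ at the product of these factors is at most $|\frac12(1+\psi(\xi))|^{\sqrt L}$ in modulus, for any $\xi$. Choosing $\psi(\xi)\neq1$, we see that $z'$ is asymptotically uniform on a coset of $\mathbb T$.

It follows that the events $q\mid\Re(\mu z)$, for $q\leq y$, are asymptotically independent given $n$, with the following probabilities.
\begin{itemize}
\item If $q\nmid2mn$ then $\mu z$ is uniform on the conic of norm $mn$ modulo $q$, whatever $z_0$ is. The probability is $(1+(\frac{mn}q))/(q-\chi(q))$.
\item If $q$ is odd and $q\mid mn$, the event is that both primes above $q$ divide $\mu z$. The probability is $\frac12$ if $q\mid(m,n)$, and $0$ otherwise.
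\item If $q=2$ the event depends only on the unit in $z_0$. The probability is $\frac12$ if $n$ is odd, and $0$ if $n$ is even.
\end{itemize}
The first claim now follows from Lemma \ref{lem:local}.

For the second claim, write $n=hP$ with $P>h$. By Lemma \ref{lem:model}(d) and Proposition \ref{prop:upper}, we may suppose that $h=x^s$ with $\eta\leq s\leq\frac12-\eta$, and let $\eta\to0$ at the end. In this range \eqref{eq:SS} gives
\[
\pi_\cN(x^s;k-1)\sim2\theta s^{\theta-1}x^{s-1}\pi_\cN(x;k),
\]
and Lemma \ref{lem:local} applies to $h$. For each $h$ there are $\sim x/(2h(1-s)\log x)$ primes $P$, equidistributed among the reduced classes mod $W$. Partial summation gives the same local law as before, with total mass $\mathfrak c$.
\end{proof}

\subsection{Two representations, or a large prime factor}

\begin{prop}\label{prop:asymp}
\textup{(a)} If $f_1,f_2\in\{\Lambda^*,\Lambda_y\}$ then $I(f_1,f_2)=\E S_m^2+O(\Xi\epsilon_y^{1/2})+o(\Xi)$.

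\textup{(b)} If $\mu=1$ then $\E\big[1_{P(n)>\sqrt n}\,1_\cD\prod_{i\leq\ell}\Lambda^*(u_i)\big]=\mathfrak c\,\E S_1^\ell+o(1)$ for every $\ell\geq 1$.
\end{prop}

By \eqref{eq:factorial}, part (b) is the statement \eqref{eq:mom2}.

\begin{proof}
\emph{Step 1.} Fix a small $\eta>0$. We show that each $\Lambda^*$ can be replaced by $\Lambda_w$, where $w=(\log x)^C$ and $C=C(\ell,\eta)$, with an error $O(\Xi\eta^{1/8})+o(\Xi)$. The $n\leq x^{1-\eta}$ contribute negligibly.

In case (a), write $n=n_1n_2$, where $n_2$ is made up of the odd prime powers at which $z_1$ and $z_2$ are divisible by different Gaussian primes. Then $z_1=g_1g_2$ and $z_2=\varepsilon g_1\bar g_2$, for a unique $g_1\in Z(n_1)$, primary $g_2\in Z(n_2)$ and unit $\varepsilon$. We have
\begin{equation}\label{eq:twoways}
(u_1,u_2)=\big(\Re(g_1\cdot\mu g_2),\Re(g_1\cdot\varepsilon\mu\bar g_2)\big)=\big(\Re(g_2\cdot\mu g_1),\Re(g_2\cdot\overline{\varepsilon\mu g_1})\big).
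\end{equation}
Call the pair \emph{good} if $x^\eta\leq\min(n_1,n_2)\leq x^{1/2-\eta}$. The event $\cD$ fails only if $g_2=\pm\varepsilon\bar g_2$ or $\mu g_1=\pm\overline{\varepsilon\mu g_1}$. These force $n_2=1$ or $n_1\leq2m$, so $\cD$ holds for every good pair. For good pairs we may also suppose that $\max(n_1,n_2)\geq X$.

Three conditions link $g_1$ and $g_2$, and we separate them as follows, with $A'$ as large as we please.
\begin{itemize}
\item For $\omega^*(n_1)+\omega^*(n_2)=k$, fix both summands.
\item Detect $(n_1,n_2)=1$ by M\"obius inversion. Common divisors $>(\log x)^{A'}$ contribute $\ll x(\log x)^{O(1)-A'}$ to the sum over $g_1,g_2$.
\item For $n_1n_2\leq x/m$, cut both ranges into intervals of ratio $1+(\log x)^{-A'}$. The boxes that meet the hyperbola contribute $\ll x(\log x)^{O(1)-A'}$.
\end{itemize}
We now replace the copies of $\Lambda^*$ by $\Lambda_w$ one at a time. Each difference is a combination of $(\log x)^{O(A')}$ sums as in Proposition \ref{prop:bilinear}, with $\eta/3$ in place of $\eta$. Here $\alpha$ is the larger of $g_1,g_2$, and the tuple $c$ is read off from \eqref{eq:twoways}. There are $O(2^k)$ tuples of each norm, and the gcd of the coordinates of each entry is at most $m$. By Lemma \ref{lem:gowers}, the good pairs contribute $o(1)$ to the difference when $C$ is large.

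Suppose that the pair is not good and that $n>x^{1-\eta}$. Let $g$ be the odd part of whichever of $n_1,n_2$ is not divisible by $P$. Then $Y\leq x^{2\eta}$, or $g\leq x^\eta$, or $x^{1/2-2\eta}\leq g\leq x^{1/2+2\eta}$. These conditions depend only on the frame, and in the model $g$ is the product of a uniformly random subset of the $q_t$. By Lemma \ref{lem:model}(a),(d) and Proposition \ref{prop:upper}, such pairs contribute $O(\Xi\eta^{1/8})+o(\Xi)$, both before and after the replacement.

In case (b), when $x^\eta\leq h\leq x^{1/2-\eta}$ we may suppose that $P>X$. We fix the signs, separate the condition $hP\leq x$ as above, and apply Proposition \ref{prop:bilinear} with $\alpha$ the Gaussian prime of norm $P$ and $c$ the tuple given by the frame. The other $h\leq X$ are covered by Lemma \ref{lem:model}(d) and Proposition \ref{prop:upper}.

\emph{Step 2.} We are left with functions $\Lambda_{y_i}$, where each $y_i\in\{y,w\}$. Given the frame, $\alpha$ runs over the set $\mathcal A$ of Gaussian integers of prime norm in an annulus inside $N\alpha\leq Y$, and $Y\geq x^{1/L^2}$. For fixed $v$ the moduli up to $w^v$ lie in the Siegel--Walfisz range. So the fundamental lemma gives
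\[
\sum_{\alpha\in\mathcal A}\prod_i\Lambda_{y_i}(\Re\alpha c_i)=(1+O(e^{-v}))\,\mathfrak S\cdot\#\mathcal A+O_{A,v}\big(Y(\log x)^{-A}\big).
\]
The error terms are negligible after summing over frames, and $\E[1_\cD\mathfrak S]\ll\mE G^2\ll\Xi$. As $v$ is arbitrary, we may replace $\prod_i\Lambda_{y_i}(u_i)$ by $\mathfrak S$, with an error $o(\Xi)$.

\emph{Step 3.} Let $\mathfrak S_y$ be the value of $\mathfrak S$ when every level is $y$. The estimates for $\gamma_q$ give $|\mathfrak S-\mathfrak S_y|\ll FG$ for admissible frames, where
\[
F=\min\Big(1,\ \frac1y+\sum_{q\mid\Delta,\ q>y}\frac1q+\sum_{q\mid(m,h),\ q>y}1\Big).
\]
Put $F=0$ for the other frames. By Lemma \ref{lem:model}(b) and \eqref{eq:bigq} we have $\mE F\ll\epsilon_y+1/L$. Hence
\[
\E\big[1_\cD|\mathfrak S-\mathfrak S_y|\big]\ll\mE[FG^2]\ll\Xi\epsilon_y^{1/2}+o(\Xi).
\]
Step 2, applied with every level equal to $y$, lets us replace $\mathfrak S_y$ by $\prod_i\Lambda_y(u_i)$. We may then drop $1_\cD$, since $\cD$ fails with probability $O(2^{-k})$. What remains is evaluated by Lemma \ref{lem:circle}, and $\prod_{q\leq y}\E\sigma_q^\ell=\E S_m^\ell+O(\Xi\epsilon_y^{1/2})$. This proves (a), and (b) follows on letting $y\to\infty$.
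\end{proof}

\section{Moving prime factors into the modulus}
Fix $\ell$ and write
\[
\mathcal E(\mu,j)=|I_\ell(\mu,K+j)-\E S_m^\ell|,
\]
which is $\ll\Xi$. The implied constants in this section do not depend on $j$, $y$ or $Q$.

\subsection{Integers with many representations}

\begin{lemma}\label{lem:LLN}
For $j\geq0$ we have $\mathcal E(\mu,j)\ll\Xi\,(2^{-j/2}+\epsilon_y^{1/4})+o(\Xi)$.
\end{lemma}

\begin{proof}
Let $R(n)$ be the average of $\Lambda^*(\Re\mu z)$ over $z\in Z(n)$. Expand $\E R^\ell$. The tuples in which the $|u_i|$ take exactly $\ell'<\ell$ values contribute $\ll(2^{-k}\log x)^{\ell-\ell'}I_{\ell'}(\mu,k)$. So, for every $\ell$,
\[
\E R^\ell=I_\ell(\mu,k)+O(\Xi2^{-j})\ll\Xi .
\]
Similarly $\E RR_y=I(\Lambda^*,\Lambda_y)+o(\Xi)$ and $\E R_y^2=I(\Lambda_y,\Lambda_y)+o(1)$. By Proposition \ref{prop:asymp}(a) the main terms cancel in $\E(R-R_y)^2$, leaving
\[
\E(R-R_y)^2\ll\Xi\,(2^{-j}+\epsilon_y^{1/2})+o(\Xi).
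\]
Now $|R^\ell-R_y^\ell|\leq\ell\,|R-R_y|(R+R_y)^{\ell-1}$. The result follows from Cauchy's inequality and Lemma \ref{lem:circle}.
\end{proof}

\subsection{Removing one prime factor}
Let $\mathcal Q$ be the set of primary Gaussian integers $\varpi$ whose norm is a prime $\leq Q$.

\begin{lemma}\label{lem:descent}
For every $j\in\Z$ and $Q$, and $x$ sufficiently large in terms of $\ell,j,Q$,
\[
\sum_{\varpi\in\mathcal Q,\ N\varpi\nmid m}\frac{|I_\ell(\mu\varpi,k-1)-I_\ell(\mu,k)|^2}{N\varpi}\ll\Xi .
\]
\end{lemma}

\begin{proof}
Write $p=N\varpi$ and $\Phi=1_\cD\prod_i\Lambda^*(u_i)$. Let $B_\varpi$ be the event that $p\,\|\,n$ and that $\varpi$ divides all of $z_1,\dots,z_\ell$. Put
\[
w_\varpi=\frac{2^{1-\ell}\theta}p,\qquad a_\varpi=\frac{\E[\Phi1_{B_\varpi}]}{w_\varpi}-\E\Phi,\qquad\Sigma=\sum_\varpi w_\varpi a_\varpi^2,
\]
where the sums are over the $\varpi$ in the statement. Then $\Sigma=\E[\Phi F]$, where $F=\sum_\varpi a_\varpi(1_{B_\varpi}-w_\varpi)$ depends only on the frame.

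In the model, let $\xi_t=a_\varpi$ if $q_t=p$ and every $b_i$ receives the factor $\varpi$ from it. Let $\xi_t=0$ if this holds for none of our $\varpi$. On admissible frames $F=\sum_t\xi_t-\sum_\varpi a_\varpi w_\varpi$, and we use this formula to define $F$ on the whole model. The $\xi_t$ are independent, and the case $\varpi$ has probability
\[
\frac{2^{-\ell}}{Tp}=(1+o(1))\frac{w_\varpi}{k-1}.
\]
So $F$ has variance $\ll\Sigma$ and mean $o(\Sigma^{1/2})$. Proposition \ref{prop:upper} gives $\Sigma\ll\Xi\,\Sigma^{1/2}$, and therefore $\Sigma\ll\Xi$.

On $B_\varpi$ we have $n=pn'$ and $z_i=\varpi z_i'$, where $n'\leq x/(mp)$, $p\nmid n'$, $\omega^*(n')=k-1$ and $z_i'\in Z(n')$. Moreover $u_i=\Re(\mu\varpi z_i')$. Writing $\E'$ for the average attached to $(\mu\varpi,k-1)$, we have, up to a negligible error,
\[
\E[\Phi1_{B_\varpi}]=2^{-\ell}\,\frac{\pi_\cN(x/(mp);k-1)}{\pi_\cN(x/m;k)}\,\E'[\Phi1_{p\nmid n'}].
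\]
By \eqref{eq:critical} the coefficient of $\E'$ is $(1+o(1))w_\varpi$. By Proposition \ref{prop:upper} and Lemma \ref{lem:model}(b) we have $\E'[\Phi1_{p\mid n'}]\ll\Xi p^{-1/2}$. Hence
\[
a_\varpi=I_\ell(\mu\varpi,k-1)-I_\ell(\mu,k)+O(\Xi p^{-1/2})+o(\Xi),
\]
and the lemma follows from $\Sigma\ll\Xi$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:moments}]
By \eqref{eq:factorial}, \eqref{eq:critical} and \eqref{eq:means}, the estimate \eqref{eq:mom1} follows if we show that
\[
\mathcal M(j):=\limsup_{x\to\infty}\frac1{\log H}\sum_{N\mu\leq H}\frac{\mathcal E(\mu,j)}m
\]
is zero for every $j\in\Z$. Lemma \ref{lem:LLN}, H\"older's inequality and \eqref{eq:means} give $\mathcal M(j)\ll2^{-j/2}+y^{-1/20}$ for all $j\geq0$ and $y\geq2$. So $\mathcal M(j)\to0$ as $j\to\infty$, and it suffices to prove that $\mathcal M(j-1)\leq\mathcal M(j)$.

Let $\omega_Q(\mu)$ be the number of $\varpi\in\mathcal Q$ that divide $\mu$ exactly once, and let
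\[
\Omega=\sum_{\varpi\in\mathcal Q}\frac1{N\varpi}=\log\log Q+O(1).
\]
Among the primitive primary $\mu$, the event $\varpi\,\|\,\mu$ has density $\frac{p-1}{p(p+1)}$, where $p=N\varpi$. These events are independent for different $p$, and disjoint for $\varpi$ and $\bar\varpi$. Since $H\to\infty$, we have, for large $x$,
\[
\sum_{N\mu\leq H}\frac{(\omega_Q(\mu)-\Omega)^2}m\ll\Omega\log H .
\]
By Cauchy's inequality and \eqref{eq:means},
\begin{align*}
\Omega\sum_{N\mu\leq H}\frac{\mathcal E(\mu,j-1)}m
&\leq\sum_{N\mu\leq H}\frac{\omega_Q(\mu)\,\mathcal E(\mu,j-1)}m+O(\Omega^{1/2}\log H)\\
&\leq\sum_{N\mu\leq H}\frac1m\sum_{\varpi\in\mathcal Q,\ N\varpi\nmid m}\frac{\mathcal E(\mu\varpi,j-1)}{N\varpi}+O(\Omega^{1/2}\log H).
\end{align*}
Here $N(\mu\varpi)\leq QH\leq(\log x)^2$, as our conventions require. By Lemma \ref{lem:descent}, Cauchy's inequality and the second part of \eqref{eq:Smom}, the inner sum is at most $\Omega\,\mathcal E(\mu,j)+O(\Xi\,\Omega^{1/2})$. Therefore
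\[
\mathcal M(j-1)\leq\mathcal M(j)+O(\Omega^{-1/2}),
\]
and we let $Q\to\infty$.
\end{proof}

\section{The periodic functions}\label{sec:psi}
For $r\geq2$ the function $\psi_r$ is continuous, positive and $1$-periodic, and so is $\sum_{r\geq2}(r-1)\psi_r$. By dominated convergence the same holds for $\Psi_{r,m}$ and $\Psi_m^*$. Also $\E S_m^{1+\tau}$ lies between constant multiples of two fixed powers of $m/\varphi(m)$, so the main terms in Theorem \ref{thm:main} have the total size stated there.

Let $h\in\Z$ and $\xi=2\pi h/\log2$. Unfolding the sum that defines $\psi_r$ gives
\begin{align*}
\int_0^1\Psi_{r,m}(t)e^{-2\pi iht}\,dt&=\frac{\kappa\,\Gamma(r-1-\tau+i\xi)}{r!\,\log2}\prod_q\E\sigma_q^{1+\tau-i\xi},\\
\int_0^1\Psi^*_{m}(t)e^{-2\pi iht}\,dt&=\frac{\kappa\,\Gamma(-1-\tau+i\xi)}{\log2}\prod_q\E\sigma_q^{1+\tau-i\xi}.
\end{align*}
The second formula uses $\int_0^\infty(e^{-\beta}-1+\beta)\beta^{s-1}d\beta=\Gamma(s)$ for $-2<\Re s<-1$. Without the product over $q$, these are the Fourier coefficients of the functions proposed in \cite{GSS}.

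No factor of the product vanishes. If $q\nmid2m$, the larger of the two values of $\sigma_q$ has probability at least $\frac12$, so its term dominates. If $q\mid2m$, the two values have ratio $2$ and $2^{i\xi}=1$, so the two terms have the same argument. The factors are $1+O_\xi(1/q^2)$ for $q\nmid m$, and so the product is nonzero. Thus every Fourier coefficient of $\Psi_{r,m}$ and of $\Psi_m^*$ is nonzero, and none of these functions is constant.

\end{document}
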